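\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Adv}{Adv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}
\title{A short proof of almost universality\\ for fading wiretap codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Luzzi, Ling and Vehkalahti that lattice codes from number fields are reliable and secure over fading wiretap channels at all rates below $C_b-C_e$ minus a constant. A single lemma allows the codeword to be replaced by a continuous Gaussian vector, and secrecy, reliability and the power constraint follow by three substitutions into it. We obtain the smaller constant of their journal version. Reliability and semantic security require only the weak law of large numbers. Strong secrecy also requires a rate of convergence, which the original proof uses tacitly and which we show no code can do without.
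\end{abstract}

\section{Introduction}
In Wyner's wiretap channel \cite{Wyner}, noise at the eavesdropper takes the place of a secret key. A code is \emph{strongly secret} if the mutual information between the message and the eavesdropper's observation tends to zero \cite{Csiszar}. It is \emph{semantically secure} if that observation gives a vanishing advantage in guessing any function of the message, whatever the message distribution \cite{BTV}. For Gaussian channels, both properties were obtained in \cite{LLBS} by sending a discrete Gaussian point of a lattice coset.

Luzzi, Ling and Vehkalahti \cite{LLV} carried this scheme over to fading channels, using the number fields of constant root discriminant $G$ considered in \cite{VL}. Their main result \cite[Proposition 1]{LLV} is that every secrecy rate
\begin{equation}\label{old}
R<C_b-C_e-\ln(2G^2/\pi)
\end{equation}
is achieved, where $C_b$ and $C_e$ are the capacities of the two channels. The journal version \cite{LVL} lowers the gap from about $12.4$ to about $9.75$ bits.

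The proof in \cite{LLV} has two separate parts. For secrecy, it bounds a smoothing parameter by means of the codifferent, applies a convolution theorem for correlated discrete Gaussians, and converts variational distance into mutual information. For reliability, it performs MMSE-GDFE preprocessing, shows that the resulting noise is subgaussian, and quotes a tail bound for quadratic forms. Lemmas on the variance and entropy of discrete Gaussians are quoted as well. The journal version keeps this approach, and the secrecy analyses in \cite{Damir,CLB,SLL} also pass through variational distance.

In this paper, we replace these steps by two lemmas, both proved in a few lines from Poisson summation. The first bounds the theta series of an ideal lattice in terms of its volume. The second says that a Gaussian test function has almost the same mean at the codeword as at a continuous Gaussian vector. Taking Eve's channel density as the test function gives secrecy. Taking $e^{\ip{t}{x}}$ turns Bob's union bound into a theta series, to which the first lemma applies again. Taking $e^{-s\norm{x}^2}$ gives the power. The encoder and decoder are those of \cite{LLV}. The gap is $2\ln(G/\pi)$, which matches \cite{LVL} and is smaller than the gap in (\ref{old}) by $\ln 2\pi$.

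The techniques behind the lemmas are known. Lemma~\ref{theta} combines the usual minimum distance bound for ideal lattices with Banaszczyk's rescaling argument \cite{Ban}; estimates of this kind appear in \cite{GS,PR,LVL}. Lemma~\ref{compare} is a common form of Regev's convolution lemma \cite[Claim 3.9]{Regev} (stated pointwise in \cite[Lemma 1]{CLB}) and of the subgaussian estimate \cite[Lemma 2.8]{MP}, and it is proved as they are, by completing a square. Pairwise error bounds are a classical tool for lattices over fading channels \cite{BVRB}. Our contribution is the reduction of the whole theorem to these two statements.

One hypothesis has to be made explicit. The statement in \cite{LLV} assumes only a weak law of large numbers for the fading, but its proof discards a term equal to $kR$ times an outage probability, where $k$ is the block length. This needs the probability to be $o(1/k)$. Accordingly, \cite{LVL} assumes such a rate of convergence, and claims weak secrecy without it. We prove strong secrecy under the same condition, and show in Remark~\ref{necessary} that the claim is false if the condition is simply dropped. All the other conclusions, including semantic security, are proved under the weak law alone.

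\section{Preliminaries}

\subsection{Gaussian sums and discrete Gaussian distribution}
We give $\C^k$ the real inner product $\ip{x}{y}=\Re(x^\dagger y)$, and multiply vectors coordinatewise. A lattice $L\subset\C^k$ always has rank $2k$. We write $V(L)$ for the volume of a fundamental region and $L^*=\{y:\ip{y}{L}\subset\mathbb{Z}\}$ for the dual, so that $V(L^*)=1/V(L)$. Multiplication by a vector $x$ scales volumes by $\prod_i\abs{x_i}^2$. Put
$$S(L)=\sum_{x\in L\setminus\{0\}}e^{-\norm{x}^2}.$$

Let $A$ be a positive diagonal matrix and let $f(x)$ be a positive multiple of $e^{-\norm{A(x-x_0)}^2}$. For any $v\in\C^k$, the Poisson summation formula reads
\begin{equation}\label{poisson}
\frac{V(L)}{\int f}\sum_{x\in L+v}f(x)=\sum_{y\in L^*}e^{-\norm{\pi A^{-1}y}^2}e^{2\pi\mathrm{i}\ip{y}{v-x_0}}.
\end{equation}
The right-hand side differs from $1$ by at most $S(\pi A^{-1}L^*)$.

The \emph{discrete Gaussian} $D_{L+v,\sigma}$ gives each $x\in L+v$ a probability proportional to $e^{-\norm{x}^2/\sigma^2}$. A continuous Gaussian $\W\sim\mathcal{N}_\C(0,\sigma^2I)$ has density proportional to the same function, and
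\begin{equation}\label{mgf}
\E\,e^{\ip{t}{\W}}=e^{\sigma^2\norm{t}^2/4},\qquad t\in\C^k.
\end{equation}

\subsection{Ideal lattices from a class field tower}
The codes are built on the following fields.

\begin{theorem}[Martinet \cite{Martinet}]
There is a totally complex field of degree $10$ and root discriminant $G\approx92.368$ whose $2$-class field tower is infinite. It therefore has an infinite tower of unramified Galois extensions $F_k$, of degrees $2k$ over $\mathbb{Q}$, with discriminants $\abs{d_{F_k}}=G^{2k}$.
\end{theorem}

From now on $k$ tends to infinity along this tower. Let $\psi:F_k\to\C^k$ list one embedding from each conjugate pair, and let $\Lambda=\psi(\mathcal{O}_{F_k})$ be the image of the ring of integers. Then
$$V(\Lambda)=2^{-k}\abs{d_{F_k}}^{1/2}=(G/2)^k.$$

\begin{defn}
A lattice $L\subset\C^k$ is an \emph{ideal lattice} if $\lambda L\subset L$ for all $\lambda\in\Lambda$.
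\end{defn}

The image under $\psi$ of a nonzero ideal is an ideal lattice. If $L$ is an ideal lattice, so is $AL$ for every positive diagonal $A$. So is the complex conjugate of $L^*$, because $\ip{\bar\lambda y}{x}=\ip{y}{\lambda x}$.

\begin{lem}\label{theta}
Let $c>1$ and $\gamma=ce^{1-c}<1$. If $L$ is an ideal lattice or the dual of one, and $V(L)^{1/k}\ge cG/2$, then
$$S(L)\le\frac{\gamma^k}{1-\gamma^k}.$$
\end{lem}

\begin{IEEEproof}
Conjugation preserves $S$ and $V$, so we may assume that $L$ is an ideal lattice. Let $x\in L\setminus\{0\}$. Nonzero elements of $\Lambda$ have no zero coordinate, so $\lambda\mapsto x\lambda$ is injective on $\Lambda$, and $x\Lambda$ is a sublattice of $L$ of full rank. Hence $V(\Lambda)\prod_i\abs{x_i}^2\ge V(L)$, and the AM-GM inequality gives $\norm{x}^2\ge ck$.

Now let $\theta(t)=\sum_{x\in L}e^{-t\norm{x}^2}$. By (\ref{poisson}), the function
$$t^k\theta(t)=\frac{\pi^k}{V(L)}\sum_{y\in L^*}e^{-\pi^2\norm{y}^2/t}$$
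is increasing, so $\theta(1/c)\le c^k\theta(1)$. Every nonzero $x\in L$ satisfies $\norm{x}^2\ge(c-1)k+\norm{x}^2/c$. Therefore
$$S(L)\le e^{(1-c)k}\theta(1/c)\le\gamma^k\theta(1)=\gamma^k(1+S(L)),$$
and the claim follows.
\end{IEEEproof}

\section{Fading wiretap channel}
Alice encodes a message $\M$ as $\X\in\C^k$. Bob and Eve receive
$$\Y=\Hh_b\X+\W_b,\qquad \Z=\Hh_e\X+\W_e,$$
where $\W_j\sim\mathcal{N}_\C(0,\sigma_j^2I)$ for $j\in\{b,e\}$. The fading, the noise and the pair $(\M,\X)$ are independent. Each receiver knows its own fading vector $\Hh_j\in\C^k$, while Alice knows only $C_b$ and $C_e$. As in \cite{LLV}, we assume the weak law of large numbers
\begin{equation}\label{LLN}
\hat C_j:=\frac1k\sum_{i=1}^k\ln\Big(1+\frac{P\abs{\Hh_{j,i}}^2}{\sigma_j^2}\Big)\to C_j\quad\text{in probability.}
\end{equation}
For strong secrecy only, we also use
\begin{equation}\label{fast}
k\,\Pp\{\hat C_e>C_e+\delta\}\to0\quad\text{for every }\delta>0.
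\end{equation}
This is trivial for Gaussian and static channels. By the Chernoff bound it holds for i.i.d.\ fading with $\E\abs{\Hh_{e,1}}^2<\infty$, such as Rayleigh fading.

We write $\Pp_m$ and $\E_m$ for probability and expectation given $\M=m$, and $\hat\M$ for Bob's estimate.

\begin{defn}
A scheme is \emph{reliable} if $\max_m\Pp_m\{\hat\M\ne m\}\to0$. It has \emph{strong secrecy for all message distributions} if $\sup_{p_\M}\I(\M;\Z,\Hh_e)\to0$. It is \emph{semantically secure} if
$$\Adv:=\sup\Big(\Pp\{\hat\phi(\Z,\Hh_e)=\phi(\M)\}-\max_v\Pp\{\phi(\M)=v\}\Big)$$
tends to $0$, the supremum being over all distributions $p_\M$, functions $\phi$ and estimators $\hat\phi$.
\end{defn}

Let $\Lambda_e\subset\Lambda_b$ be ideal lattices, and define $\alpha_b,\alpha_e>0$ by $V(\Lambda_j)^{1/k}=\alpha_j^2G/2$. The codes of \cite{LLV} are the case $\Lambda_j=\alpha_j\Lambda$. Messages label the cosets $\Lambda_e+\lambda_m$ in $\Lambda_b$, so the rate is
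$$R_k=\tfrac1k\ln\abs{\Lambda_b/\Lambda_e}=\ln(\alpha_e^2/\alpha_b^2)$$
nats per complex channel use. Pairs with any prescribed limiting rate exist (Remark~\ref{rates}). Alice sends $\X\sim D_{\Lambda_e+\lambda_m,\sqrt P}$. Bob outputs the coset of a point $x\in\Lambda_b$ that minimizes
$$d(x)=\norm{\Y-\Hh_bx}^2/\sigma_b^2+\norm{x}^2/P.$$
We verify the power constraint in the same sense as \cite{LLV}, namely $\E_m\norm{\X}^2/k\to P$.

Suppose that $R_k\to R$, where
\begin{equation}\label{rate}
R<C_b-C_e-2\ln(G/\pi).
\end{equation}
Multiply both lattices by a common scalar so that, for some fixed $\delta>0$ and all large $k$,
\begin{equation}\label{scale}
\alpha_b^2\ge4Pe^{-C_b+2\delta},\qquad \alpha_e^2\le\frac{4\pi^2P}{G^2}e^{-C_e-2\delta}.
\end{equation}
This is possible: if $4\delta$ is less than the slack in (\ref{rate}), equality in the first condition implies the second. The scalings chosen in \cite{LLV} have $\alpha_b^2>4Pe^{-C_b}$ and $\alpha_e^2<2\pi Pe^{-C_e}/G^2$, so they already satisfy (\ref{scale}).

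\begin{prop}\label{main}
Assume (\ref{LLN}). For every rate (\ref{rate}), and in particular for every rate (\ref{old}), the scheme with any scaling (\ref{scale}) is reliable and semantically secure, and $\E_m\norm{\X}^2/k\to P$ uniformly in $m$. If (\ref{fast}) holds, it also has strong secrecy for all message distributions.
\end{prop}

Throughout the proof, $\epsilon$ denotes the bound of Lemma~\ref{theta} for $c=e^\delta$. It tends to $0$ exponentially in $k$. We take $k$ large enough that (\ref{scale}) holds and $\epsilon<1$, and put
$$K=\frac{1+\epsilon}{1-\epsilon}\to1.$$
By (\ref{LLN}), the outage probabilities $q_b=\Pp\{\hat C_b<C_b-\delta\}$ and $q_e=\Pp\{\hat C_e>C_e+\delta\}$ tend to $0$.

\subsection{Gaussian comparison and power}
Let $\tilde\X\sim\mathcal{N}_\C(0,PI)$.

\begin{lem}\label{compare}
Let $g(x)=\exp(\ell(x)-\sum_i\beta_i\abs{x_i}^2)$, where $\ell:\C^k\to\R$ is affine over $\R$, each $\beta_i>-1/P$, and
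$$\frac1k\sum_{i=1}^k\ln(1+P\beta_i)\le C_e+\delta.$$
Then for every message $m$,
$$K^{-1}\,\E\,g(\tilde\X)\le\E_m\,g(\X)\le K\,\E\,g(\tilde\X).$$
\end{lem}

\begin{IEEEproof}
Completing the square shows that $f(x)=g(x)e^{-\norm{x}^2/P}$ has the form required in (\ref{poisson}), with $A=\diag(\sqrt{1/P+\beta_i})$. The lattice $L=\pi A^{-1}\Lambda_e^*$ is the dual of the ideal lattice $\pi^{-1}A\Lambda_e$, and by (\ref{scale}),
$$V(L)^{1/k}=\frac{\pi^2P}{\alpha_e^2G/2}\prod_{i=1}^k(1+P\beta_i)^{-1/k}\ge e^\delta\,\frac G2.$$
So $S(L)\le\epsilon$ by Lemma~\ref{theta}, and (\ref{poisson}) gives
$$1-\epsilon\le\frac{V(\Lambda_e)\sum_{x\in\Lambda_e+\lambda_m}g(x)e^{-\norm{x}^2/P}}{\int g(x)e^{-\norm{x}^2/P}\,dx}\le1+\epsilon.$$
Since $C_e\ge0$, this also holds for $g=1$. The quotient of the two fractions is $\E_m\,g(\X)/\E\,g(\tilde\X)$.
\end{IEEEproof}

To find the power, take $g(x)=e^{-s\norm{x}^2/P}$ with $s=\pm1/k$, which the lemma allows for large $k$. By Jensen's inequality,
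$$e^{-s\E_m\norm{\X}^2/P}\le\E_m\,g(\X)\le K(1+s)^{-k}.$$
The two signs give
$$k\ln\big(1+\tfrac1k\big)-\ln K\le\frac{\E_m\norm{\X}^2}{kP}\le\ln K-k\ln\big(1-\tfrac1k\big),$$
and both bounds tend to $1$.

\subsection{Secrecy}
Fix $\Hh_e=h$ with $\hat C_e\le C_e+\delta$. For $z\in\C^k$, apply Lemma~\ref{compare} to
$$g(x)=(\pi\sigma_e^2)^{-k}e^{-\norm{z-hx}^2/\sigma_e^2},$$
for which $\beta_i=\abs{h_i}^2/\sigma_e^2$. Here $\E_m\,g(\X)$ is Eve's output density $p_m(z)$ given $m$, and $\E\,g(\tilde\X)$ is the output density $p(z)$ for the input $\tilde\X$. Thus
\begin{equation}\label{ratio}
K^{-1}p(z)\le p_m(z)\le Kp(z)\quad\text{for all }m,z.
\end{equation}
With $D$ denoting relative entropy, the upper bound gives
$$\I(\M;\Z\mid\Hh_e=h)\le\sum_mp_\M(m)D(p_m\Vert p)\le\ln K.$$
For every other $h$, this information is at most the entropy of $\M$, hence at most $kR_k$. As $\M$ and $\Hh_e$ are independent, averaging over $h$ yields
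\begin{equation}\label{leak}
\I(\M;\Z,\Hh_e)\le\ln K+kR_kq_e
\end{equation}
for every $p_\M$. Under (\ref{fast}) this tends to $0$.

The lower bound in (\ref{ratio}) gives semantic security without (\ref{fast}). It shows that the law of $(\Z,\Hh_e)$ given $m$ is a sum $\mu+\nu_m$ of nonnegative measures, where $\mu$ has mass $(1-q_e)/K$ and does not depend on $m$. The part $\mu$ contributes at most $\max_v\Pp\{\phi(\M)=v\}$ to the probability of guessing $\phi(\M)$. The rest contributes at most its mass, so
$$\Adv\le1-(1-q_e)/K\to0.$$

\subsection{Reliability}
Condition on $\Hh_b=h$ with $\hat C_b\ge C_b-\delta$, and put $B=\diag(\sqrt{1/P+\abs{h_i}^2/\sigma_b^2})$. Bob can err only if, for some nonzero $u\in\Lambda_b$, the quantity
$$\Delta_u=\frac{d(\X)-d(\X+u)}{2}=\frac{\ip{hu}{\W_b}}{\sigma_b^2}-\frac{\ip{u}{\X}}{P}-\frac{\norm{Bu}^2}{2}$$
is nonnegative. Apply Lemma~\ref{compare} to $g(x)=e^{-\ip{u}{x}/P}$, and (\ref{mgf}) to $\W_b$ and $\tilde\X$. Since $\X$ and $\W_b$ are independent,
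\begin{align*}
\Pp_m\{\Delta_u\ge0\}&\le\E_m\,e^{\Delta_u}\\
&\le K\exp\Big(\frac{\norm{hu}^2}{4\sigma_b^2}+\frac{\norm{u}^2}{4P}-\frac{\norm{Bu}^2}{2}\Big)\\
&=Ke^{-\norm{Bu}^2/4}.
\end{align*}
The sum of these bounds over $u\neq 0$ is $K\,S(\frac12B\Lambda_b)$. By (\ref{scale}),
$$V\big(\tfrac12B\Lambda_b\big)^{1/k}=\frac{e^{\hat C_b}}{4P}\cdot\frac{\alpha_b^2G}{2}\ge e^\delta\,\frac G2,$$
so Lemma~\ref{theta} gives $S(\frac12B\Lambda_b)\le\epsilon$. Averaging over the fading,
$$\max_m\Pp_m\{\hat\M\ne m\}\le K\epsilon+q_b\to0.$$
Proposition~\ref{main} is proved.

\medskip
The following remarks settle two points that are left implicit in \cite{LLV}. The estimates above use neither of them.

\begin{rem}\label{necessary}
Under (\ref{LLN}) alone, strong secrecy can fail for every reliable code of positive rate, even if the fading is stationary, ergodic and isotropic and $C_b-C_e$ is arbitrarily large.

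The numbers $w_n=(n+1)^{-1/2}-(n+2)^{-1/2}$, $n\ge0$, decrease and sum to $1$. Consider the Markov chain that moves from $n\ge1$ to $n-1$, and from $0$ to $n\ge 0$ with probability $(w_n-w_{n+1})/w_0$. It is irreducible with invariant law $w$, so its stationary version $(\mathsf{T}_i)$ is ergodic. Let $P=\sigma_b=\sigma_e=1$ and $a>1$. Put $\abs{\Hh_{b,i}}=a$ for all $i$. Put $\abs{\Hh_{e,i}}=a$ if $\mathsf{T}_i\ge1$, and $\abs{\Hh_{e,i}}=1$ otherwise. Give all coefficients independent uniform phases. By the ergodic theorem, (\ref{LLN}) holds with
$$C_b-C_e=w_0\ln\frac{1+a^2}{2}.$$
With probability $\Pp\{\mathsf{T}_1\ge k\}=(k+1)^{-1/2}$, all $k$ of Eve's coefficients have modulus $a$, and on this event her channel has the same law as Bob's. For a reliable code of rate $R>0$ and a uniform message, Fano's inequality gives
$$\I(\M;\Z,\Hh_e)\ge\frac{\I(\M;\Y,\Hh_b)}{\sqrt{k+1}}\ge\frac{(1-o(1))kR}{\sqrt{k+1}}\to\infty.$$
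\end{rem}

\begin{rem}\label{rates}
A nested pair of the desired rate is taken as given in \cite{LLV}. Real multiples of $\Lambda$ are nested only when $\alpha_e/\alpha_b$ is an integer, but ideals supply every $R>0$, by a standard argument from class field theory.

The number $r$ of primes of $F_k$ above $2$ is nondecreasing along the tower. Suppose it were constant from some field $E$ onward. These primes would then be inert in each later extension $F_k/E$. That extension is Galois and unramified, so it would be cyclic, generated by a Frobenius element. But an unramified abelian extension of $E$ has degree at most the class number of $E$ \cite[Ch.~VI]{Neukirch}. Hence $r\to\infty$.

The product of the norms of these $r$ primes divides $4^k$, so one of them, $\mathfrak p$, has $\ln N(\mathfrak p)=o(k)$. With $n=\lceil kR/\ln N(\mathfrak p)\rceil$, the pair $\Lambda_e=\alpha_b\psi(\mathfrak p^n)\subset\Lambda_b=\alpha_b\Lambda$ has $R\le R_k\le R+o(1)$.
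\end{rem}

\end{document}
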